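\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:}}{\hfill$\blacksquare$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\vol}{\mathit{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Weakly integrable generalised $G_2$-structures\\ on every closed spin 7-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In his thesis, F.~Witt called a generalised $G_2$-structure $\rho$ weakly integrable if $d\rho+H\wedge\rho=\lambda\hat\rho$ for some 3-form $H$ and some constant $\lambda\neq0$, and he asked whether such structures exist.

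We prove an existence $h$-principle for this equation. Every generalised $G_2$-structure on a closed 7-manifold, exotic or not, is homotopic to a smooth weakly integrable one of even type. In particular, a closed 7-manifold carries a weakly integrable structure if and only if it is spin. The proof reduces the equation to a co-closed $G_2$-structure and a single elliptic equation of capillary type, which degenerate together along a hypersurface. The 3-form $H$ we obtain is not closed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Hitchin proposed to describe special geometries by stable forms, that is, forms which lie in an open orbit~\cite{hi01},~\cite{hi03}. Following this programme, Witt~\cite{wi04},~\cite{wi06} introduced {\em generalised $G_2$-structures}. Such a structure on a 7-manifold is an even or odd form $\rho$ which, as a spinor for $T\oplus T^*$, has stabiliser $G_2\times G_2$. It determines a metric, two unit spinors $\Psi_\pm$, and a form $\hat\rho$ of the opposite parity, its {\em companion}. The structure is {\em exotic} if $\Psi_+$ and $\Psi_-$ are not homotopic. It is {\em weakly integrable} with {\em Killing number} $\lambda\neq0$ if
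\begin{equation}\label{weak}
d_H\rho:=d\rho+H\wedge\rho=\lambda\hat\rho
\end{equation}
for some 3-form $H$, and {\em closed weakly integrable} if moreover $dH=0$ (\cite{wi04}, Section~3.3.1). Its {\em type} is the parity of $\rho$.

Equation~(\ref{weak}) is modelled on weak holonomy $G_2$, but Witt showed that no classical $G_2$-structure solves it, and he left the existence of solutions open. Fino and Tomassini~\cite{fito08}, who use the same definition, then found compact examples of odd type, with closed $H$, on quotients of $SU(2)\ltimes\mathbb{H}$. The behaviour of these structures under T-duality is studied in~\cite{wi04} and~\cite{dbgr18}. We determine all closed manifolds, and all homotopy classes, for which~(\ref{weak}) can be solved.

\begin{thm}\label{main}
Every generalised $G_2$-structure on a closed connected 7-manifold is homotopic to a smooth weakly integrable structure of even type with Killing number $1$ or $-1$.
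\end{thm}

\begin{cor}\label{maincor}
Let $\lambda\neq0$. A closed 7-manifold carries a weakly integrable generalised $G_2$-structure with Killing number $\lambda$ if and only if it is spin.
\end{cor}

Thus every closed spin 7-manifold, for instance every homotopy sphere, carries solutions in infinitely many exotic classes. By contrast, an exotic structure is never strongly integrable~\cite{wi04}.

We stress what is not proved. Our $H$ is not closed, so the theorem does not say which manifolds are {\em closed} weakly integrable, which is the notion used in~\cite{wi06}. In particular it yields neither critical points of the constrained variational problem nor supergravity backgrounds (see the remark after Theorem~\ref{reduction}).

The proof rests on a reduction of~(\ref{weak}). Let $u$ be the 0-form part of $\rho$. Where $u\neq0$, a solution amounts to a closed positive 4-form $\Theta$ together with a solution of one scalar elliptic equation in the metric of $\Theta$ (Corollary~\ref{scalar}). On a closed manifold $u$ has to change sign, and $\Theta$ degenerates where it does. We write down an explicit solution which crosses $u=0$ along a nearly K\"ahler manifold (Proposition~\ref{model}). It then remains to fill in both sides with prescribed topology, which means solving an elliptic equation with prescribed {\em Cauchy} data. This is possible because $\Theta$ is still at our disposal. We give the filling a very small volume, so that the solution of the Dirichlet problem has almost the right Cauchy data, and we remove the error by perturbing $\Theta$.

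Several tools are borrowed. The $h$-principle for co-closed $G_2$-structures is due to Crowley and Nordstr\"om~\cite{crno15}, and we use it in the relative form found in~\cite{ma23a}. That their volume can be made small was shown by Mayther~\cite{ma23b}. The inversion of an underdetermined operator by a differential operator, followed by an implicit function theorem, is the method of Nash and Gromov (\cite{gr86}, Section~2.3). Our barriers and gradient estimate are of the kind familiar from the prescribed mean curvature equation~\cite{gitr83}.

The first section collects the linear algebra, and the second describes the homotopy classes. The third contains the reduction, the explicit solution and the analysis.

\section{Linear algebra}\label{linalg}

In this section we recall the normal form of a structure form and re-express it through a classical $G_2$-structure.

\subsection{The normal form}

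Let $T$ be an oriented 7-dimensional vector space. A positively oriented coframe $e_1,\ldots,e_7$ defines a metric $g$ with volume form $\vol$, and an $SU(3)$-structure
$$
\alpha=e_7,\quad\omega=e_{12}+e_{34}+e_{56},\quad\psi_++i\psi_-=(e_1+ie_2)\wedge(e_3+ie_4)\wedge(e_5+ie_6).
$$
We have $\omega\wedge\psi_\pm=0$, $\omega^3\wedge\alpha=6\vol$ and $\psi_+\wedge\psi_-\wedge\alpha=4\vol$. A 4-form $\Theta$ is {\em positive} if it equals $\omega^2/2+\psi_-\wedge\alpha$ for some such coframe. It then determines the metric and the volume form of that coframe, which we denote by $g_\Theta$ and $\vol_\Theta$, and the 3-form $\varphi=\star\Theta=\psi_++\omega\wedge\alpha$.

By Corollary~2.5 and Theorem~2.9 of~\cite{wi06}, the even structure forms are the forms $e^b\wedge\rho$, with companion $e^b\wedge\hat\rho$, where $b$ is a 2-form (the $B$-field) and
\begin{equation}\label{normal}
\begin{aligned}
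\rho&=E\big(c+s\omega-\tfrac12c\,\omega^2-\psi_-\wedge\alpha-\tfrac16s\,\omega^3\big),\\
\hat\rho&=E\big(s\alpha-\psi_+-c\,\omega\wedge\alpha-\tfrac12s\,\omega^2\wedge\alpha+c\,\vol\big).
\end{aligned}
\end{equation}
Here $E>0$ encodes the dilaton, $c=\cos a$ and $s=\sin a$, and we have absorbed a phase $e^{-ia}$ into $\psi_++i\psi_-$. Up to a sign convention for Clifford multiplication, the spinors are related by
\begin{equation}\label{spinors}
\Psi_-=c\,\Psi_++s\,\alpha\cdot\Psi_+.
\end{equation}
Three symmetries will be used.
\begin{enumerate}
\item[(S1)] Changing the signs of $s,\alpha,\omega,\psi_-$ fixes $\rho$ and $\hat\rho$. At a given point we may therefore assume $s\geq0$.
\item[(S2)] Changing the signs of $c,s,\psi_\pm$ turns $(\rho,\hat\rho)$ into $(-\rho,-\hat\rho)$.
\item[(S3)] Changing the signs of $s$ and $b$ reverses the signs of the components of degree $1$, $2$, $5$ and $6$. This involution $\sigma$ exchanges $\Psi_+$ and $\Psi_-$ (\cite{wi04}, Section~1.5).
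\end{enumerate}

\subsection{Invariants of the $B$-field action}

Write $\rho_k$ for the component of degree $k$ of an even structure form. We define
\begin{equation}\label{invariants}
\begin{aligned}
u&=\rho_0=Ec,\\
\Theta&=\tfrac12\rho_2^2-\rho_0\rho_4=E^2\big(\tfrac12\omega^2+c\,\psi_-\wedge\alpha\big),\\
\Xi&=\tfrac12\big(\rho_0^2\rho_6-\rho_0\rho_2\wedge\rho_4+\tfrac13\rho_2^3\big)=\tfrac16E^3s\,\omega^3.
\end{aligned}
\end{equation}
If $u\neq0$, a $B$-field transformation removes $\rho_2$, and multiplying out gives
\begin{equation}\label{gauge}
\begin{aligned}
e^{-\rho_2/u}\wedge\rho&=u-\frac{\Theta}{u}+\frac{2\,\Xi}{u^2},\\
e^{-\rho_2/u}\wedge\hat\rho&=Es\alpha-E\Big(\psi_++\frac{\omega\wedge\alpha}{c}\Big)+\frac{Es\alpha\wedge\Theta}{u^2}+E\,\frac{c^2-s^2}{c^3}\,\vol.
\end{aligned}
\end{equation}
The first line shows that the polynomials $u$, $\Theta$ and $\Xi$ do not depend on $b$.

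\begin{lem}\label{triples}
The even structure forms with $b=0$ and $u>0$ correspond bijectively to the triples $(u,\Theta,Y)$, where $u>0$, $\Theta$ is a positive 4-form and $Y$ is a vector of $g_\Theta$-length less than $1$. The correspondence is given by
\begin{equation}\label{param}
\rho=e^{(Y\llcorner\varphi)/u}\wedge\Big(u-\frac{\Theta}{u}+\frac{2\,Y\llcorner\vol_\Theta}{u^2}\Big).
\end{equation}
Taking $s\geq0$, and using $g_\Theta$ for lengths and duals, we have
$$
|Y|=s,\quad\Xi=Y\llcorner\vol_\Theta,\quad Es\alpha=\sqrt u\,c^{-3/2}\,Y^\flat,\quad E^3c\,\vol=\sqrt{c/u}\;\vol_\Theta.
$$
\end{lem}

\begin{prf}
By~(\ref{invariants}), $\Theta$ is the positive 4-form of the $SU(3)$-structure
$$
(\alpha',\omega',\psi'_\pm)=(cE^{1/2}\alpha,\;E\omega,\;E^{3/2}\psi_\pm).
$$
Put $Y^\flat=s\alpha'$. The four identities follow at once, and $Y\llcorner\varphi=\rho_2$, so that (\ref{param}) is the first line of~(\ref{gauge}). Conversely, given a triple, set $s=|Y|$, $c=\sqrt{1-s^2}$ and $E=u/c$. As $G_2$ is transitive on unit vectors, $\Theta$ comes from an $SU(3)$-structure with $Y^\flat=s\alpha'$, and we can read the formulae backwards.
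\end{prf}

Finally, let a symmetric tensor $h$ act on forms by $h\cdot\tau=\sum h_{ij}e_i\wedge(e_j\llcorner\tau)$ in a $g_\Theta$-orthonormal frame. Any variation of a positive 4-form can be written as $\dot\Theta=h\cdot\Theta+\dot\Theta_7$ with $\dot\Theta_7\in\Lambda^4_7$, and then $\dot g_\Theta=2h$. For symmetric $k$ we have
\begin{equation}\label{pairing}
\dot\Theta\wedge(k\cdot\varphi)=2\big(\tr h\,\tr k-\langle h,k\rangle\big)\vol_\Theta.
\end{equation}
Indeed, the symmetric tensors split under $G_2$ as $\mathbf1\oplus\mathbf{27}$. By Schur's lemma it is enough to check $h=k={\rm Id}$ and $h=k={\rm diag}(1,-1,0,\ldots,0)$, where both sides equal $84\vol_\Theta$ and $-4\vol_\Theta$ respectively.

\section{Topology}\label{topology}

Let $M$ be a closed connected 7-manifold. We recall from Section~2.2 of~\cite{wi04} that $M$ carries a generalised $G_2$-structure if and only if it is spin, and that such a structure singles out an orientation and a spin structure. Two unit spinors are homotopic if and only if their primary difference $\delta(\Psi,\Psi')\in H^7(M,\Z)=\Z$ vanishes, and $\delta$ is additive. We call $\delta(\Psi_+,\Psi_-)$ the {\em index} of the structure.

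The metric, the $B$-field and the dilaton range over contractible spaces. Hence two structures with the same orientation and spin structure are homotopic as soon as their indices agree and their spinors $\Psi_+$ are homotopic. The involution $\sigma$ reverses the sign of the index.

\begin{lem}\label{index}
There is a universal sign $\epsilon$ such that every even structure form on $M$ with $du=Es\alpha$ has index $\epsilon\,\chi(\{u\leq0\})$.
\end{lem}

\begin{prf}
The primary difference is the algebraic number of zeros on $M\times[0,1]$ of $(1-t)\Psi_++t\Psi_-$. By~(\ref{spinors}) this section equals $(1-t+tc)\Psi_++ts\alpha\cdot\Psi_+$. It vanishes precisely where $t=1/2$, $s\alpha=0$ and $u<0$. There the first coefficient is strictly decreasing in $t$, so up to a universal sign we are counting the zeros of $du$ in $\{u<0\}$. Along $\{u=0\}$ we have $s^2=1$, so the gradient of $u$ is non-zero and points outwards. The Poincar\'e--Hopf theorem gives the result.
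\end{prf}

\section{Geometry}

We first reduce~(\ref{weak}) to a scalar equation and solve it explicitly near the zero set of $u$. We then extend this solution over a manifold of arbitrary topology.

\subsection{Reduction of the integrability condition}

\begin{thm}\label{reduction}
An even structure form $\rho$ is weakly integrable with Killing number $\lambda$ if and only if
\begin{equation}\label{system}
du=\lambda Es\alpha,\qquad d\Theta=0,\qquad d\,\Xi=-3\lambda E^3c\,\vol,
\end{equation}
and $d\rho_2=\lambda\hat\rho_3$ at all points where $u=0$.
\end{thm}

\begin{prf}
The first equation is the part of~(\ref{weak}) of degree 1, so we may assume that it holds. Then $0$ is a regular value of $u$. The part of degree 3 reads $uH=\lambda\hat\rho_3-d\rho_2$. It has a smooth solution $H$, necessarily unique, if and only if the right-hand side vanishes where $u=0$.

By continuity it remains to compare the other equations on the dense set $\{u\neq0\}$. Equation~(\ref{weak}) is invariant under $(\rho,H)\mapsto(e^b\wedge\rho,H-db)$, so we may work with the forms~(\ref{gauge}). Then $H=-\lambda E(\psi_++\omega\wedge\alpha/c)/u$. In degree 5 we find $-d(\Theta/u)=du\wedge\Theta/u^2$, that is, $d\Theta=0$. Since
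$$
(\psi_++\omega\wedge\alpha/c)\wedge\Theta=E^2(4c+3/c)\vol,
$$
the part of degree 7 is
$$
2\,d\Big(\frac{\Xi}{u^2}\Big)+\lambda E\,\frac{4c^2+3}{c^3}\,\vol=\lambda E\,\frac{c^2-s^2}{c^3}\,\vol.
$$
Multiplying by $u^3/2$ gives $u\,d\,\Xi-2\,du\wedge\Xi=-\lambda E^4(c^2+2)\vol$. As $du\wedge\Xi=\lambda E^4s^2\vol$, this is the third equation of~(\ref{system}).
\end{prf}

\begin{rmk}
(i) On a closed manifold, the third equation and Stokes' theorem force $u$ to change sign.

(ii) Applying $d_H$ to~(\ref{weak}) gives $\lambda\,d_H\hat\rho=dH\wedge\rho$. For structures of even type, $d_H\hat\rho=0$ is therefore equivalent to $dH=0$. The passage from forms to spinor field equations in~\cite{wi04} uses the equation for $\hat\rho$ as well as that for $\rho$. We do not claim these spinor equations for our solutions.
\end{rmk}

From now on $\lambda=1$. For $p\geq0$ we define $s\in[0,1)$ and $c=\sqrt{1-s^2}$ by
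\begin{equation}\label{pdef}
p=s\,c^{-3/2}.
\end{equation}
Since $p^2=(1-c^2)/c^3$, the function $c$ is smooth in $p^2$. Given a positive 4-form $\Theta$ and a function $w>0$, we use the metric $g_\Theta$ to set
$$
p=|dw|,\qquad Y=c^{3/2}\,\nabla w,\qquad\nu=6\sqrt c/w.
$$
Then $|Y|=s$. We write $\rho(\Theta,w)$ for the form~(\ref{param}) with $u=w^2/4$. Lemma~\ref{triples} and Theorem~\ref{reduction} give the

\begin{cor}\label{scalar}
The weakly integrable structures of even type with $\lambda=1$, $b=0$ and $u>0$ are precisely the forms $\rho(\Theta,w)$ with $d\Theta=0$ and
\begin{equation}\label{pde}
\dv Y+\nu=0.
\end{equation}
\end{cor}

Where $p>0$ it is convenient to use $q=\log p$ as the variable. From~(\ref{pdef}) we obtain
\begin{equation}\label{derivs}
m:=\frac{ds}{dq}=\frac{2sc^2}{2+s^2}>0,\qquad\nu_q:=\frac{\partial\nu}{\partial q}=-\frac{s^2\nu}{2+s^2}<0.
\end{equation}
Both $m$ and $m_q=dm/dq$ are bounded. The leading coefficient matrix of~(\ref{pde}) has eigenvalues $s/p$ and $m/p$, which tend to $1$ as $p\to0$. So the equation is elliptic, though not uniformly.

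\subsection{An explicit solution}

Let $(N^6,\omega_0,\Omega_0)$ be a closed nearly K\"ahler manifold, possibly disconnected, so that
$$
d\omega_0=3\re\Omega_0,\qquad d\im\Omega_0=-2\omega_0^2.
$$
We shall only need $S^6$ and $S^3\times S^3$. Let $a$ be the coordinate on the second factor of $N\times\R$. Put $c=\cos a$, $s=\sin a$, $x=c^2$ and
$$
E=\exp\Big(-x+\frac{x^2}{2}-\frac{x^3}{9}\Big),\qquad R=3\exp\Big(\frac x3-\frac{x^2}{12}\Big),\qquad\kappa=\frac{Rs^5}{1+2s^6}.
$$
The function $\kappa^2$ is smooth in $x\in[0,1]$ and equals $1$ at $x=0$. For $x<1$,
$$
\frac{d\log|\kappa|}{dx}=\frac{1+s^2}{6}-\frac{5}{2s^2}+\frac{6s^4}{1+2s^6}\leq\frac13-\frac1{2s^2}<0.
$$
Hence $1-\kappa^2=x\,K(x)^2$ for a smooth positive function $K$. We define a smooth phase by $e^{i\theta}=\kappa+icK$, and note that $\sin\theta\neq0$ wherever $c\neq0$.

\begin{prp}\label{model}
With these functions, the $SU(3)$-structure
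$$
\alpha=-\tfrac13(1+2s^6)\,da,\qquad\omega=R^2\omega_0,\qquad\psi_++i\psi_-=-R^3e^{i\theta}\Omega_0
$$
defines through~(\ref{normal}) a weakly integrable structure $\rho_N$ on $N\times\R$ with Killing number $1$. It descends to $N\times S^1$.
\end{prp}

\begin{prf}
Put $r=R\sqrt E$ and $d\ell=c\sqrt E\,\alpha$. We have $x\,d\log E/dx=-(1-s^6)/3$ and $d\log r/dx=-s^4/6$. With $dx=-2cs\,da$ this gives
$$
d(Ec)=Es\alpha,\qquad dr=\tfrac13rs^5c\,da=-\cos\theta\,d\ell,\qquad d(sr^6)=-3r^6c\,\alpha.
$$
The first identity is the first equation of~(\ref{system}). The last is the third equation, because $\Xi=sr^6\omega_0^3/6$. Next,
$$
\Theta=\tfrac12r^4\omega_0^2-r^3(\cos\theta\,\im\Omega_0+\sin\theta\,\re\Omega_0)\wedge d\ell,
$$
so $d\Theta=2r^3\omega_0^2\wedge(dr+\cos\theta\,d\ell)=0$. Finally, $\rho_2=sr^2\omega_0$. Where $c=0$ we have $E=1$, $r=3$, $e^{i\theta}=s$ and $d(sr^2)=0$, whence $d\rho_2=27s\re\Omega_0=\hat\rho_3$.
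\end{prf}

\begin{rmk}
Where $c\neq0$, the form $dH$ restricts on $N\times\{a\}$ to $-d\psi_+/c=2R^3\sin\theta\,\omega_0^2/c$. So $H$ is not closed.
\end{rmk}

On the {\em collar} $C=N\times\{0\leq a\leq\pi/4\}$ we have $\rho_N=\rho(\Theta_0,w_0)$. There we use the coordinate $\ell\in[0,L]$, with $\ell=0$ at $a=\pi/4$ and $\ell=L$ at $a=0$, and we denote $\partial/\partial\ell$ by a prime. The metric of $\Theta_0$ is $d\ell^2+r^2g_N$, the function $w_0$ depends only on $\ell$, and
\begin{equation}\label{collar}
r'(0)<0,\qquad w_0'>0\ \mbox{ on }[0,L),\qquad w_0'(L)=0.
\end{equation}
The side $u<0$ looks the same. By (S1) and (S2), the reflection $a\mapsto\pi-a$ turns $-\rho_N$ into the solution attached to the nearly K\"ahler structure $(-\omega_0,-\overline\Omega_0)$.

\subsection{Filling the collar}

The following proposition is the analytic core of the paper.

\begin{prp}\label{filling}
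Let $X=C\cup X_0$ be a compact connected oriented 7-manifold with $\partial X=\{\ell=0\}$ and $C\cap X_0=\partial X_0=\{\ell=L\}$. Let $\Theta$ be a closed positive 4-form on $X$ which equals $\Theta_0$ on $C$. Then there are a closed positive 4-form $\widetilde\Theta$ and a smooth function $\widetilde w>0$ on $X$ which solve~(\ref{pde}) and equal $(\Theta_0,w_0)$ near $\partial X$. Moreover, $\widetilde\Theta$ is homotopic to $\Theta$ through positive forms which equal $\Theta_0$ near $\partial X$.
\end{prp}

We prove it after four lemmas.

\begin{lem}\label{small}
There are closed positive 4-forms $\Theta_j$ on $X$, $j\geq1$, homotopic to $\Theta$ relative to $C$, for which the volume of $X_0$ tends to $0$.
\end{lem}

\begin{prf}
Consider the standard constant 4-form on the unit ball of $\R^7$, and let $\eta=e_{136}-e_{145}$. Adding $t\,\eta\wedge e_7$ multiplies two of its seven monomials by $1+t$ and $1-t$. This can be achieved by rescaling the $e_i$, each of which occurs in four monomials, so the volume form is multiplied by $(1-t^2)^{1/4}$. Thus the Hessian of the volume is negative on $\eta\wedge e_7$.

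Let $\zeta\not\equiv0$ be a cut-off function in the ball and $\gamma=k^{-1}\zeta\sin(kx_7)\,\eta$. Then $d\gamma=-\zeta\cos(kx_7)\,\eta\wedge e_7+O(1/k)$. In the direction $d\gamma$, the first variation of the total volume vanishes by Stokes' theorem, and for large $k$ the second variation is negative. Hence there are $t,\delta>0$ such that, for every form sufficiently $C^0$-close to the standard one, adding $t\,d\gamma$ lowers the volume of the ball by at least the fraction $\delta$, and the linear path consists of positive forms.

After rescaling normal coordinates, this applies to all sufficiently small geodesic balls in the interior of $X_0$. By Vitali's covering theorem, finitely many disjoint such balls contain half of the volume. So we can multiply the volume of $X_0$ by a factor of at most $1-\delta/2$. Since $\delta$ is universal, iteration proves the lemma.
\end{prf}

For $\tau\in[0,1]$ we put $\mc P_\tau(w)=\dv Y+\tau\nu$. Since $\nu$ decreases in $w$, we have the following {\em comparison principle}: if $\mc P_\tau(w)=0$ and $\mc P_\tau(v)<0$, then $w-v$ has no positive interior local maximum. Indeed, at such a point $dw=dv$ and $\nabla^2w\leq\nabla^2v$, which would give $\mc P_\tau(w)\leq\mc P_\tau(v)$.

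\begin{lem}\label{gradient}
Let $\mc P_\tau(w)=0$ with $\tau\geq\tau_0>0$, and let $0\leq\zeta\leq1$ be smooth. If $\zeta^3|dw|$ attains its maximum at an interior point, then this maximum is bounded in terms of $\tau_0$, the $C^2$-norm of $\zeta$, and bounds for $|\ric|$, $w$ and $1/w$ on the support of $\zeta$.
\end{lem}

\begin{prf}
We may assume that $p\geq1$ at the maximum. Let $n=\nabla w/p$. Let $\mc A$ be the second fundamental form of the level sets, so that $\tr\mc A=\dv n$, and let $\top$ denote parts tangent to them. We write $q_n=n(q)$ and $q_{nn}=\nabla^2q(n,n)$. From $\nabla_nn=\nabla^\top q$ we get
\begin{align*}
n(q_n)&=q_{nn}+|\nabla^\top q|^2,\\
n(\tr\mc A)&=\dv(\nabla_nn)-|\mc A|^2-\ric(n,n)\\
&=\tr^\top\nabla^2q-|\nabla^\top q|^2-q_n\tr\mc A-|\mc A|^2-\ric(n,n).
\end{align*}
The equation reads $s\tr\mc A+mq_n+\tau\nu=0$. Differentiating it along $n$ yields
\begin{align*}
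s\tr^\top\nabla^2q+mq_{nn}={}&\frac{\tau\nu p}{w}+s|\mc A|^2+s\ric(n,n)\\
&+(s-m)\big(q_n\tr\mc A+|\nabla^\top q|^2\big)-m_qq_n^2-\tau\nu_qq_n.
\end{align*}
For $p\geq1$ the function $s$ is bounded away from $0$, and $\nu p/w=6s/(cw^2)\geq6s\,p^{2/3}/w^2$. We absorb the term containing $\tr\mc A$ by means of $s|\mc A|^2$. The right-hand side is then at least $C_1^{-1}p^{2/3}-C_1(1+|\nabla q|^2)$.

At the maximum, $\nabla q=-3\nabla\zeta/\zeta$ and $\nabla^2q\leq-3\nabla^2\log\zeta$. So $|\nabla q|^2$ and the left-hand side are at most $C_2\zeta^{-2}$. Hence $\zeta^2p^{2/3}$ is bounded as claimed.
\end{prf}

\begin{lem}\label{dirichlet}
For each $j$, equation~(\ref{pde}) for $\Theta_j$ has a smooth solution $w_j>0$ on $X$ with $w_j=w_0(0)$ on $\partial X$. Moreover, there is a compact interval $I\subset(0,L)$ of positive length such that $w_j\to w_0$ in $C^\infty(N\times I)$.
\end{lem}

\begin{prf}
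{\em Barriers.} Let $w>0$ solve $\mc P_\tau(w)=0$ with boundary value $w_0(0)$. The minimum principle gives $w\geq w_0(0)$. Let $v\geq0$ solve $\dv\nabla v=-7$ with $v=0$ on $\partial X$. As the constant $W$ tends to infinity,
$$
\mc P_\tau(W+v/W)=(-7+6\tau+o(1))/W.
$$
So $w\leq W+v/W$ for some $W$ which depends on $j$ but not on $\tau$.

Next we construct a barrier which is independent of $j$. By~(\ref{collar}) there is a $k>0$ with $6r'/r\leq-3k$ near $\ell=0$. For small $\ell_1>0$ and $0\leq\ell\leq\ell_1$, put
$$
\bar s=1-k(\ell_1-\ell),\qquad\bar c=\sqrt{1-\bar s^2},\qquad\bar w(\ell)=w_0(0)+\int_0^\ell\bar s\,\bar c^{-3/2}.
$$
The derivative $\bar w'$ grows like $(\ell_1-\ell)^{-3/4}$, so $\bar w$ is bounded and has infinite slope at $\ell_1$. If $\ell_1$ is small enough, then
$$
\mc P_\tau(\bar w)=k+6\bar s\,r'/r+6\tau\sqrt{\bar c}/\bar w<0\quad\mbox{on }[0,\ell_1).
$$
Because of the infinite slope, the maximum of $w-\bar w$ on $N\times[0,\ell_1]$ is not attained at $\ell_1$. By comparison, therefore,
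\begin{equation}\label{barrier}
w_0(0)\leq w\leq\bar w\quad\mbox{on }N\times[0,\ell_1].
\end{equation}
In particular $|dw|\leq\bar w'(0)$ on $\partial X$.

{\em Existence.} We fix $j$ and use the continuity method. For $\tau=0$ the constant is a solution. The linearised operator is elliptic with non-positive coefficient of order zero, so the set of solvable $\tau$ is open and contains some $[0,\tau_0]$. For $\tau\geq\tau_0$, the barriers and Lemma~\ref{gradient} with $\zeta=1$ bound $w$ in $C^1(X)$. The H\"older estimates for the gradient and the Schauder estimates (\cite{gitr83}, Chapters~13 and~6) then bound all derivatives. So the set is also closed, and we obtain $w_j$ at $\tau=1$.

{\em Convergence.} Let $I=[\ell_1/3,2\ell_1/3]$. The metric on $C$ does not depend on $j$. By~(\ref{barrier}), Lemma~\ref{gradient} and the interior versions of the estimates just quoted, the sequence $w_j$ is precompact in $C^\infty(N\times I)$. We identify its limit by a convexity argument.

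Let $\Phi(p)=c^{1/2}+c^{-3/2}$. From~(\ref{pdef}) we find
$$
d\Phi/dp=s,\qquad\Phi-p\,d\Phi/dp=2\sqrt c.
$$
Hence~(\ref{pde}) is the Euler--Lagrange equation of $\int w^{-3}\Phi(|dw|)\,\vol_\Theta$. In the variable $z=w^{-2}/2$ the integrand is
$$
\Lambda(z,dz)=\mu\,\Phi(|dz|/\mu),\qquad\mu=(2z)^{3/2}.
$$
The function $\Phi(|\xi|)$ is strictly convex in $\xi$. So $\mu\,\Phi(|\xi|/\mu)$ is jointly convex, strictly convex in $\xi$, and strictly increasing in $\mu$ with derivative $2\sqrt c$. Since $\mu$ is strictly convex in $z$, the function $\Lambda$ is strictly convex.

We extend $w_0$ over $X_0$ by the constant $w_0(L)$, and write $\Lambda[z]$ for $\Lambda(z,dz)$. Being a critical point, $z_j$ minimises $\int_X\Lambda$ for its boundary values. Comparing it with $z_0$ and using $\Lambda>0$, we obtain
$$
\int_C\big(\Lambda[z_j]-\Lambda[z_0]\big)\leq2w_0(L)^{-3}\int_{X_0}\vol_{\Theta_j}\longrightarrow0.
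$$
The first variation of $\int_C\Lambda$ at $z_0$ in the direction $z_j-z_0$ is zero. Indeed, $z_0$ solves the equation on $C$, we have $z_j=z_0$ at $\ell=0$, and $dz_0=0$ at $\ell=L$ by~(\ref{collar}). So the non-negative functions
$$
\Lambda[z_j]-\Lambda[z_0]-D\Lambda_{(z_0,dz_0)}(z_j-z_0,dz_j-dz_0)
$$
tend to $0$ in $L^1(C)$. By strict convexity, every subsequential limit of $w_j$ on $N\times I$ equals $w_0$.
\end{prf}

It remains to pass from $w_j$ to $w_0$ inside $A=N\times I$ without violating the equation. Let $\Omega^k_0(A)$ be the space of $k$-forms on $A$ which vanish to infinite order along $\partial A$, and put
$$
\mc F(\Theta,w)=(\dv Y+\nu)\,\vol_\Theta.
$$

\begin{lem}\label{nash}
The map
$$
(w,\gamma)\mapsto\big(w,\;\mc F(\Theta_0+d\gamma,w)-\mc F(\Theta_0,w)\big)
$$
takes every neighbourhood of $(w_0,0)$ in $C^\infty(A)\times\Omega^3_0(A)$ onto a neighbourhood of $(w_0,0)$ in $C^\infty(A)\times\Omega^7_0(A)$.
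\end{lem}

\begin{prf}
The spaces involved are tame, and non-linear differential operators are smooth tame maps (\cite{ha82}, Sections~II.1.3 and~II.2.2). By the Nash--Moser theorem, a smooth tame map between tame spaces is locally surjective if its derivative has a smooth tame family of right inverses (\cite{ha82}, Theorem~III.1.1.3). Let $\mc L\gamma=D_\Theta\mc F(d\gamma)$. The derivative of our map is triangular. So it suffices to find, for all $(\Theta,w)$ near $(\Theta_0,w_0)$, a right inverse of $\mc L$ which is a differential operator with coefficients depending smoothly on a finite jet of $(\Theta,w)$. Equivalently, we need such a left inverse of the formal adjoint $\mc L^*:C^\infty\to\Omega^4$.

{\em Step 1. The adjoint at $(\Theta_0,w_0)$.} Here $n=\partial/\partial\ell$ is the direction of $\nabla w_0$, and $0<s<1$. We have $\varphi=\psi+\varpi\wedge d\ell$, where $\varpi=r^2\omega_0$ and $\psi=-r^3\re(e^{i\theta}\Omega_0)$. With $d_N$ the differential along $N$,
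\begin{equation}\label{torsion}
d_N\varpi=3r^2\re\Omega_0,\qquad d_N\psi=-2r^3\sin\theta\;\omega_0^2\neq0.
\end{equation}
Let $f$ be a function, and let $Z$ be the vector field dual to $d_Nf$. We vary $\Theta$ with compact support, so that $\dot g_\Theta=2h$ and $\dot q=-h(n,n)$. The variation of $-\int f\mc F$ is that of $\int(df(Y)-\nu f)\vol_\Theta$, which is
$$
\int\big(P\,h(n,n)+Q\tr^\top h-2s\,h(n,Z)\big)\vol_\Theta,
$$
where
$$
P=-mf'+(\nu_q-\nu)f,\qquad Q=sf'-\nu f.
$$
Write the integrand as $\langle h,S\rangle$ with $S$ symmetric. By~(\ref{pairing}), $\langle h,S\rangle\vol_\Theta=\dot\Theta\wedge(k\cdot\varphi)$ for $k=(\tr S)g_\Theta/12-S/2$. Therefore $\mc L^*f=\pm d\,\mc T(f)$ with
$$
\mc T(f)=k\cdot\varphi=\frac P4\,\psi+\Big(\frac Q2-\frac P4\Big)\varpi\wedge d\ell+\frac s2\big(d_Nf\wedge\varpi+d\ell\wedge(Z\llcorner\psi)\big).
$$

{\em Step 2. A left inverse at $(\Theta_0,w_0)$.} The restriction of $d\,\mc T(f)$ to $N\times\{\ell\}$ is
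$$
\tfrac14P\,d_N\psi+\tfrac14d_NP\wedge\psi-\tfrac12s\,d_Nf\wedge d_N\varpi.
$$
By~(\ref{torsion}), the first term has type $(2,2)$ and the others have type $(3,1)+(1,3)$. So we can read off $P$ from $\mc L^*f$. We then obtain $d_Nf$, because wedging with $\re\Omega_0$ is injective on 1-forms. Subtracting from $d\,\mc T(f)$ all terms which involve $P$ and $d_Nf$ leaves
$$
\tfrac12(d_NQ\wedge\varpi+Q\,d_N\varpi)\wedge d\ell,
$$
and the part of the bracket of type $(3,0)+(0,3)$ gives $Q$. Finally,
$$
sP+mQ=\big(s(\nu_q-\nu)-m\nu\big)f,
$$
and the coefficient is negative by~(\ref{derivs}). Hence $f=\mc R_0\mc L^*f$ for a differential operator $\mc R_0$, say of order $k_0$.

{\em Step 3. There are no complex characteristics.} The operator $\mc L^*$ has order two. Up to sign, its symbol at a complex covector $\xi=\xi_0\,d\ell+\eta\neq0$ is $\xi\wedge\mc T$, where in $\mc T$ we substitute $P=-m\xi_0$, $Q=s\xi_0$ and $d_Nf=\eta$. We claim that it is non-zero.

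If $\xi_0\neq0$ and $\eta\neq0$, its restriction to $N$ is $-m\xi_0\,\eta\wedge\psi/4\neq0$. If $\eta=0$, it equals $-m\xi_0^2\,d\ell\wedge\psi/4\neq0$. If $\xi_0=0$, it is a non-zero multiple of $d\ell\wedge\eta\wedge(\eta^\sharp\llcorner\psi)$. The part of $\eta\wedge(\eta^\sharp\llcorner\psi)$ of type $(2,1)$ is $\eta^{0,1}\wedge((\eta^{0,1})^\sharp\llcorner\psi^{3,0})$, which vanishes only if $\eta^{0,1}=0$. In the same way the part of type $(1,2)$ vanishes only if $\eta^{1,0}=0$. This proves the claim.

By the Nullstellensatz, the components of the symbol generate an ideal which contains all homogeneous polynomials of degree at least some $d_0$. This condition is open, so one $d_0$ works on all of the compact set $A$. Dually, the principal part of $\mc L^*$ at a point annihilates no non-zero homogeneous polynomial of degree at least $d_0$.

{\em Step 4. Nearby data.} Let $l=d_0+k_0$. Let $\iota:J^{l+2}\R\to J^l\Lambda^4$ be the bundle map over $A$ which sends the $(l+2)$-jet of $f$ to the $l$-jet of $\mc L^*f$. We show that it is injective at $(\Theta_0,w_0)$. Suppose that the $l$-jet of $\mc L^*f$ vanishes at a point. By Step~2, so does the $d_0$-jet of $f$. If the Taylor series of $f$ had a leading term of degree $d\leq l+2$, then by Step~3 that of $\mc L^*f$ would have a non-zero term of degree $d-2\leq l$, which is absurd.

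Injectivity persists for $(\Theta,w)$ near $(\Theta_0,w_0)$. Fix bundle metrics, and let $\pi$ be the projection of a jet to its value. Then $\pi\circ(\iota^t\iota)^{-1}\iota^t\circ j^l$ is a left inverse of $\mc L^*$ of the required kind.
\end{prf}

\begin{prf} (of Proposition~\ref{filling})
Take $\Theta_j$ and $w_j$ from Lemmas~\ref{small} and~\ref{dirichlet}. Let $0\leq\zeta\leq1$ be a function on $X$ which equals $1$ near $\partial X$ and $0$ on $X_0$, with $d\zeta$ supported in the interior of $A$. Put $\widetilde w_j=\zeta w_0+(1-\zeta)w_j$. Then $\widetilde w_j\to w_0$ in $C^\infty(A)$. The error $\mc F(\Theta_j,\widetilde w_j)$ is supported in the interior of $A$, where $\Theta_j=\Theta_0$, and it tends to $0$ in $C^\infty$.

For large $j$, Lemma~\ref{nash} provides an arbitrarily small $\gamma\in\Omega^3_0(A)$ with $\mc F(\Theta_0+d\gamma,\widetilde w_j)=0$ on $A$. We extend $\gamma$ by zero and take $\widetilde\Theta=\Theta_j+d\gamma$ and $\widetilde w=\widetilde w_j$. The linear path from $\Theta_j$ to $\widetilde\Theta$ consists of positive forms.
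\end{prf}

\subsection{Existence in every homotopy class}

We use the following relative $h$-principle (\cite{crno15}; see~\cite{ma23a} for this formulation). {\em Let $\Theta$ be a positive 4-form on an oriented 7-manifold which is exact near a polyhedron $B$. Then $\Theta$ is homotopic, through positive forms and relative to a neighbourhood of $B$, to an exact positive form.}

\begin{prf} (of Theorem~\ref{main})
On even forms we have $d_{-H}\,\sigma=-\sigma\,d_H$. So by (S3), $\sigma$ turns solutions of~(\ref{weak}) with Killing number $1$ into solutions with Killing number $-1$. As $\sigma$ reverses the index, we may assume that the given structure has index $\epsilon k$ with $k\geq0$. We fix its orientation and spin structure.

Inside a coordinate ball of $M$ we choose a compact domain $D$. If $k>0$ it consists of $k$ disjoint balls, and if $k=0$ it is a standard $S^3\times D^4$. Thus $\chi(D)=k$. The components of $N=\partial D$ are simply connected, are nearly K\"ahler with either orientation, and have $H^4=0$. We identify a neighbourhood of $N$ with a neighbourhood of $N\times[0,\pi]$ in $N\times\R$, in such a way that $a$ increases into $D$ and $\rho_N$ induces the given orientation. Then
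$$
M=X_+\cup\big(N\times[\pi/4,3\pi/4]\big)\cup X_-,
$$
where $X_-$ is diffeomorphic to $D$. The boundary collar of $X_+$ carries $\rho_N$, that of $X_-$ carries $-\rho_N$, and both are of the form $(C,\Theta_0,w_0)$.

Since the components of the collars are simply connected, $\Theta_0$ is defined by a unit spinor for the given spin structure. This spinor extends over $X_\pm$ because $S^7$ is 6-connected. We obtain a positive 4-form on $X_\pm$ which is exact near the collar, and the $h$-principle makes it closed. Proposition~\ref{filling}, applied to each component, now gives solutions $(\widetilde\Theta_\pm,\widetilde w_\pm)$ on $X_\pm$. The forms
$$
\rho(\widetilde\Theta_+,\widetilde w_+),\qquad\rho_N,\qquad-\rho(\widetilde\Theta_-,\widetilde w_-)
$$
fit together to a smooth even structure form $\rho$ on $M$. By Corollary~\ref{scalar}, Proposition~\ref{model} and (S2), it satisfies the conditions of Theorem~\ref{reduction} everywhere. So it is weakly integrable with Killing number $1$.

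It remains to control the homotopy class. The set $\{u\leq0\}$ is diffeomorphic to $D$, so the index is $\epsilon k$ by Lemma~\ref{index}. Over $X_+$, shrinking $Y$ to zero in~(\ref{param}) deforms $\rho$ canonically into $u-\widetilde\Theta_+/u$, and hence $\Psi_+$ into the spinor of $\widetilde\Theta_+$. In particular $\rho$ induces the given spin structure on $X_+$. It does so on $M$ as well, since $H^1(M,\Z_2)\to H^1(X_+,\Z_2)$ is injective.

Finally, we may alter the extension of the spinor over $X_+$ by any element of $\pi_7(S^7)=\Z$, inside a ball away from the collar. All subsequent steps preserve the homotopy class relative to $\partial X_+$, and the canonical deformation near $\partial X_+$ is the same for all choices. So the class of $\Psi_+$ changes by the chosen integer, and we can make it agree with that of the given structure. By Section~\ref{topology}, the two structures are then homotopic.
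\end{prf}

\begin{prf} (of Corollary~\ref{maincor})
A generalised $G_2$-structure exists if and only if the manifold is spin. In that case Theorem~\ref{main} gives a solution on each component, and applying $\sigma$ if necessary gives its Killing number the sign of $\lambda$. Multiplying each $\rho_k$ by $t^k$ and $H$ by $t^2$, with $t>0$, divides the Killing number by $t$.
\end{prf}

\end{document}
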